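\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Boundedly many Seifert surfaces]{Alternating links have boundedly many Seifert surfaces of fixed Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a prime non-split alternating link other than a $(2,q)$-torus link. We prove that $L$ has at most $2^{64k}$ essential spanning surfaces of Euler characteristic at least $-k$, whatever its crossing number. We also show that the largest number of incompressible genus-$g$ Seifert surfaces for a prime alternating knot with at most $n$ crossings is $(2+g/n)^{\Theta(\min(n,g))}$. For large $g$ this number can exceed $4.86^g$.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{spanning surface} for a link $L\subset S^3$ is a connected, properly embedded surface in the exterior $X$ of $L$ that meets each torus of $\partial X$ in one curve, crossing a meridian once. An orientable spanning surface is a \textit{Seifert surface}. We call a surface \textit{essential} if it has no embedded compressing or boundary-compressing disk. For Seifert surfaces this is the same as being incompressible. Surfaces are counted up to isotopy of $X$.

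Hass, Thompson and Tsvietkova \cite{HTT} gave the bound $(4n)^{64g^2-48g}$ for the number of essential spanning surfaces with $\chi=1-2g$ of a prime non-split alternating link with $n$ crossings. We show that, unless $L$ is a $(2,q)$-torus link, the number of essential spanning surfaces with $\chi\ge -k$ is at most
\[
\min\bigl\{\,2^{64k},\ (7+7k/n)^{11n}\,\bigr\}.
\]
The first expression does not involve the link, and the second is a polynomial in $k$.

Together they are sharp for Seifert surfaces, up to the constant in the exponent. Let $N(n,g)$ be the largest number of incompressible genus-$g$ Seifert surfaces for a prime alternating knot with at most $n$ crossings. We prove that for all $n\ge35$ and $g\ge4$,
\[
(2+g/n)^{\min(n,g)/44}\ \le\ N(n,g)\ \le\ (2+g/n)^{128\min(n,g)}.
\]
Roberts \cite{Roberts} and Banks \cite{Banks} studied alternating knots of genus $g$ with $2^{2g-1}$ minimal genus Seifert surfaces, and one might hope that $2^{2g-1}$ is the true bound for $N(n,g)$. This is false: we find knots with at least $4.86^g/(100g^2)$ incompressible Seifert surfaces of genus $g$. We do not determine the best base of the exponential.

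There have been two main developments since \cite{HTT}. Purcell and Tsvietkova \cite{PT} treated essential surfaces with arbitrary boundary, with the bound $(6n)^{80\chi^2}2^{2-4\chi}$. Lackenby and Tsvietkova \cite{LT} used minimal surfaces to obtain the bound $(c_1\mathrm{vol})^{c_2|\chi|}$ in any finite-volume hyperbolic 3-manifold, with unspecified constants. For an alternating link, the volume is at most linear in the twist number \cite{Lackenby}, and the twist number is at most linear in $|\chi|$ for any spanning surface \cite{KL}. So a bound $g^{O(g)}$, independent of $n$, can be extracted from \cite{LT}. Moreover, the binomial count of configurations in the thick part in \cite[Section~2]{LT} has size $2^{O(g)}$ in this situation. Our upper bounds are explicit, and are proved by an independent combinatorial argument. They also cover non-orientable surfaces that are not $\pi_1$-injective, to which \cite{LT} does not apply.

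As in \cite{Menasco84,MT,HTT}, we cut the surface into disks above and below the diagram and compute its Euler characteristic from their boundary words. The difficulty is to control the disks that contribute zero. In Section~3 we show that at most two of these meet at any saddle. In Section~4 we show that the remaining ones form short strips, apart from strips that run along a whole twist region in a standard way. In Section~5 we record the surface by non-crossing matchings in the faces of the diagram, and count with weights chosen so that each twist region contributes a factor less than one. The lower bounds are proved in Section~6, using a construction that goes back to Parris \cite{Parris}.

\section{Standard position along twist regions}

Until Section~6, $L$ is a prime non-split alternating link with crossing number $n>0$ that is not a $(2,q)$-torus link, and $F$ is an essential spanning surface. By \cite{Menasco84}, $L$ is hyperbolic. Hence $X$ is irreducible, $\partial X$ is incompressible, and $\chi(F)<0$.

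Fix a reduced alternating diagram $D$ of $L$ on the sphere. It has $n$ crossings. Its complementary regions, which we call \textit{faces}, are colored in checkerboard fashion. A \textit{string} is a sequence of bigon faces placed end to end, and the two faces running along it are its \textit{side faces}. A \textit{twist region} is a maximal string, or a crossing that lies on no bigon. The diagram is connected and prime \cite{Menasco84}, and after flypes it is twist-reduced \cite{Lackenby}. We use the following consequences.
\begin{itemize}
\item[(D1)] The four faces at a crossing are distinct, and two faces share at most one edge.
\item[(D2)] A simple closed curve that meets $D$ only in two crossings, passing diagonally through each, encloses a string joining these crossings.
\item[(D3)] The two ends of a string are not joined by a further edge of a side face.
\end{itemize}
For (D3), the face across such an edge would be a bigon by (D1), and $D$ would be a closed chain of bigons. In particular no two bigons share an edge, and the twist regions partition the crossings.

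We use Menasco's polyhedral decomposition of $X$ \cite{Menasco83,Lackenby}. At each crossing $c$ a vertical \textit{crossing arc} $\gamma_c\subset X$ joins the two strands. A face with $d$ edges is realized in $X$ as a $2d$-gon. Its sides are alternately crossing arcs and \textit{boundary sides}, which lie in $\partial X$ and run along the edges. These polygons cut $X$ into two balls $P_+$ and $P_-$.

Each sphere $\partial P_\pm$ is a copy of the projection sphere in which every crossing has been enlarged to a \textit{square} lying in $\partial X$. On $\partial P_+$ an edge of $D$ represents the crossing arc at the end where the edge passes under. On $\partial P_-$ it represents the crossing arc at its other end. To keep track of this, number the crossings of a face by the integers modulo $d$ and its edges by the intermediate half-integers. This numbers the sides of the $2d$-gon. The side numbered $u$ is drawn at position $u+\frac12$ on one sphere and at $u-\frac12$ on the other. The sense of this rotation depends only on the sphere and on the color of the face.

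In the square at $c$, two opposite corners represent the same endpoint of $\gamma_c$. The diagonal joining them is a meridian of $L$, which we call \textit{marked}. The marked meridians cut $\partial X$ into annuli $A_e$, one for each edge $e$ of $D$. The two boundary sides along $e$ cut $A_e$ into two triangles.

We only consider positions of $F$ that are transverse to this decomposition and in which $\partial F$ crosses each marked meridian exactly once. A point of $F$ on a crossing arc is an \textit{$S$-point}; these are the saddles of \cite{MT,HTT}. A point of $F$ on a boundary side is a \textit{$B$-point}. An arc of $F$ in a face has type $SS$, $SB$ or $BB$ according to its ends. A $BB$ arc is \textit{parallel to $\gamma_c$} if its ends are on the two sides adjacent to $\gamma_c$.

Consider a twist region with consecutive crossings $c_1,\dots,c_j$. We say that $F$ \textit{follows} it if $j\ge3$ and
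\begin{itemize}
\item[(F1)] $F$ is disjoint from its closed bigons, and hence from its crossing arcs;
\item[(F2)] for each edge $e$ of these bigons, $A_e$ contains exactly one $B$-point;
\item[(F3)] for $1<i<j$, some side face contains an arc of $F$ parallel to $\gamma_{c_i}$.
\end{itemize}
The \textit{complexity} of $F$ consists of four numbers, ordered lexicographically: the number of twist regions not followed, the number of $S$-points, the number of $B$-points, and the number of components in which $F$ meets the union of the faces. From now on $F$ has least complexity in its isotopy class.

The moves in the next lemma are the usual ones, as in \cite{MT,FG}. We go through them because they must respect the marked meridians and the followed twist regions.

\begin{lemma}\label{normal}
The surface $F$ has the following properties.
\begin{enumerate}
\item It meets the faces and squares in arcs, and meets $P_\pm$ in disks.
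\item No arc in a face has its ends on the same side or on adjacent sides. No arc in a square has both ends on the same side.
\item All crossing arcs of a twist region contain the same number of $S$-points.
\item The two boundary sides along an edge $e$ contain $m_e$ and $m_e+1$ points of $F$, in some order, where $m_e\ge0$. The numbers of points on the boundary sides determine $\partial F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each move below involves a crossing arc only if that arc contains an $S$-point. It involves an annulus $A_e$ only if $e$ ends at such a crossing or $A_e$ contains at least two $B$-points. So the moves preserve (F1)--(F3) in each followed twist region.

For (1), a square contains no closed curve, since each component of $\partial F$ is essential in $\partial X$. Suppose that a face contains a closed curve, or that a component of $F\cap P_\pm$ is not a disk. Let $\delta$ be an innermost disk in the face, or a compressing disk for $F\cap P_\pm$ in $P_\pm$. Then $\partial\delta$ bounds a disk in $F$. Replace this disk by $\delta$, pushed off the faces. The new surface is isotopic to $F$ by irreducibility, has the same boundary and $BB$ arcs, and has smaller complexity.

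For (2), take an outermost offending arc, cutting off a disk $\delta$ from a face or square. If $\delta$ is in a square, it misses the marked meridian, and pushing across $\delta$ removes two $B$-points. If both ends are on a crossing arc, pushing across $\delta$ removes two $S$-points.

Suppose the arc joins $\gamma_c$ to an adjacent boundary side in $A_e$. Pushing across $\delta$ removes an $S$-point. It also pushes a finger of $\partial F$ over an endpoint $x$ of $\gamma_c$, creating two intersections with the marked meridian, one just on either side of $x$. Now $\partial F\cap A_e$ consists of a spanning arc starting at one new point, and an arc from the old intersection point to the other new point. The disk that the latter arc cuts from $A_e$ misses the spanning arc, so it misses $x$. Pushing across this disk restores a single intersection with the meridian and creates no $S$-points.

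Suppose finally that the arc lies in a face and has both ends on one boundary side, in $A_e$. By boundary-incompressibility it cuts off a disk $\Delta$ from $F$. The disk $\Delta\cup\delta$ is boundary-parallel, so replacing $\Delta$ by $\delta$ gives an isotopic surface. Its boundary still meets every meridian. Hence $\Delta\cap\partial X$ met no marked meridian, and lies in $A_e$. Pushing $\delta$ off the face reduces the number of $B$-points without adding $S$-points. This proves (2).

By (2), every arc in a bigon joins opposite sides, which gives (3). For (4), $\partial F\cap A_e$ is a single arc that starts in one triangle and ends in the other. By (2) it crosses the two boundary sides alternately. In each triangle the arcs join distinct sides, so they are determined by the numbers of points on the three sides.
\end{proof}

\section{Decomposing a surface into disks}

The boundary of each disk of $F\cap P_\pm$ is a curve on $\partial P_\pm$. Reading the $S$-points and $B$-points along it gives a cyclic word, in which each passage through a square contributes $BB$. A passage is \textit{straight} if it joins opposite sides of the square, and \textit{turning} otherwise. A curve changes the color of its face at each $S$ and at each turning passage, so the total number of these is even.

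\begin{lemma}\label{words}
Every word has length at least four, and $SSSSS$ does not occur. A curve with a word of length four is of one of the following kinds.
\begin{enumerate}
\item An $SSSS$ curve, which crosses four distinct faces.
\item A $BBSS$ curve, which has a straight passage and crosses three distinct faces.
\item A \emph{straight} $BBBB$ curve, which has two straight passages and encloses a string.
\item A \emph{turning} $BBBB$ curve, which has two turning passages and encloses a single edge.
\end{enumerate}
The lengths $\ell$ of all the words satisfy $\sum(\ell-4)=4|\chi(F)|$.
\end{lemma}

\begin{proof}
Parity excludes $S$, $SSS$ and $SSSSS$. By (D1), an $SS$ or $BB$ curve would have an arc with both ends on one side. A $BBS$ curve would cross two adjacent faces at some crossing, and also their common edge, so its arcs would join adjacent sides. These contradict Lemma~\ref{normal}(2). The description of the words of length four follows in the same way from parity, (D1) and Lemma~\ref{normal}(2), using (D2) in case (3).

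Suppose there are $s$ $S$-points, $V$ $B$-points and $f$ disks. There are $2s+V/2$ arcs in faces and $V$ arcs in squares, so $\chi(F)=f-s-V/2$. Also $\sum\ell=4s+2V$. The formula follows.
\end{proof}

Call a disk, or its boundary curve, \textit{flat} if its word has length four, and \textit{large} otherwise. The next proof compares curves from the two spheres by drawing them on the same diagram, a device due to Lackenby \cite{Lackenby}.

\begin{lemma}\label{saddle}
At least two of the four corners at each $S$-point belong to large disks.
\end{lemma}

\begin{proof}
Let the point lie on $\gamma_c$. Let $R_1,R_2,R_3,R_4$ be the faces around $c$, let $e_{12},e_{23},e_{34},e_{41}$ be the edges between them, and let $\alpha_i$ be the arc in $R_i$ ending at the point. Let $C_{12}$ be the curve that passes from $\alpha_1$ to $\alpha_2$ across $e_{12}$, and define $C_{23},C_{34},C_{41}$ similarly. Then $C_{12},C_{34}$ lie on one sphere and $C_{23},C_{41}$ on the other.

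It cannot happen both that $R_1,R_3$ have a common neighbor other than $R_2,R_4$, and that $R_2,R_4$ have a common neighbor other than $R_1,R_3$. For then there would be two closed curves on the sphere that cross at $c$ and nowhere else. So we may assume that
\begin{equation}\label{neighbors}
\text{the only faces adjacent to both $R_1$ and $R_3$ are $R_2$ and $R_4$.}
\end{equation}
Say that an arc drawn on one of the spheres \textit{cuts off} a crossing if it joins the two edges of its face at that crossing. We make two observations.

(a) \textit{No flat curve has two consecutive arcs that cut off the same crossing.} Such a curve would have word $SSSS$, and by (D1) it would encircle the square at that crossing. Some other curve passes through this square, since $\partial F$ crosses its marked meridian. The arcs of that curve leaving the square would violate Lemma~\ref{normal}(2).

(b) \textit{No flat curve has an arc that cuts off $c$ in $R_2$ or $R_4$.} If its word were $SSSS$, then by \eqref{neighbors} and (D1) it would encircle $c$, contrary to (a). If its word were $BBSS$, it would pass straight from $R_1$ to $R_3$ at some crossing. By \eqref{neighbors} the other faces at this crossing are $R_2$ and $R_4$, so it is an endpoint of $e_{12}$ and of $e_{41}$. The arc in $R_1$ would then join adjacent sides.

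Suppose that three of the four curves are flat. Exchanging $R_2$ and $R_4$ if necessary, $C_{12}$ and $C_{23}$ are flat. We will obtain a contradiction by showing that $C_{34}$ and $C_{41}$ are both large.

Number the sides of $R_2$ so that $c$, $e_{12}$ and $e_{23}$ are at $0$, $-\frac12$ and $\frac12$. Let $\alpha_2$ join the sides $0$ and $u$. It is drawn from $-\frac12$ to $u-\frac12$ in $C_{12}$, and from $\frac12$ to $u+\frac12$ in $C_{23}$. By Lemma~\ref{normal}(2) and (b), $u\notin\{0,\pm\frac12,\pm1\}$. So these four positions are distinct, and the two pairs interleave. Drawn on a single sphere, $C_{12}$ and $C_{23}$ therefore cross an odd number of times in $R_2$. They must have another face or square in common.

If $u$ is an integer, the curves leave $R_2$ into four distinct faces, by (D1). They cannot share a square, since it would meet all four of these faces, which have the same color. If $u$ is not an integer, both are $BBSS$ curves, and they leave $R_2$ into $R_1$, $R_3$ and two distinct squares. In either case each curve has at most one further face, and this face must be common to both. It is adjacent to $R_1$ and $R_3$, so it is $R_4$. Thus $C_{12}$ enters $R_4$ across $e_{41}$ and $C_{23}$ enters it across $e_{34}$. Their arcs in $R_4$ are drawn with ends at four distinct positions, which interleave.

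Number the sides of $R_4$ modulo $d$ so that $c$, $e_{41}$ and $e_{34}$ are at $0$, $-\frac12$ and $\frac12$. Sides are drawn shifted by $+\frac12$ on the sphere of $C_{12}$ and $C_{34}$, and by $-\frac12$ on the other. So the arc of $C_{12}$ joins the sides $-1$ and $p$, and the arc of $C_{23}$ joins the sides $1$ and $p'$, where
\[
\tfrac12<p+\tfrac12<p'-\tfrac12<d-\tfrac12 .
\]
These are arcs of the embedded surface $F$, so they do not cross in the polygon $R_4$ itself. Hence $p\le1$ or $p'\ge d-1$. In either case one of them has both ends in $[-1,1]$, and separates the side $0$ from all sides outside this interval. By Lemma~\ref{normal}(2), $\alpha_4$ joins $0$ to $\pm1$.

Exchanging $R_1$ and $R_3$ if necessary, $\alpha_4$ ends at $-1$, which is the other endpoint $c'$ of $e_{41}$. Then $\alpha_4$ cuts off $c$ in $C_{34}$, so $C_{34}$ is large by (b). In $C_{41}$ it cuts off $c'$. The arc $\alpha_1$ is drawn in $C_{12}$ from $e_{12}$ to $e_{41}$, so it too joins $\gamma_c$ to $\gamma_{c'}$, and it too cuts off $c'$ in $C_{41}$. So $C_{41}$ is large by (a).
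\end{proof}

\section{Strips of $BBBB$ disks}

If a turning $BBBB$ curve encloses an edge representing $\gamma_c$, we say that its disk \textit{turns around $c$}. Both of its arcs are parallel to $\gamma_c$, and it crosses a marked meridian at $c$. A straight $BBBB$ curve crosses a marked meridian in each of its two squares.

Call a $BBBB$ disk \textit{short} if it is turning or encloses a single bigon, and \textit{long} otherwise. The arcs of a short disk are parallel to crossing arcs. By (D3), those of a long disk are not.

\begin{lemma}\label{short}
\begin{enumerate}
\item If a short straight disk encloses a bigon of a twist region with at least three crossings, then $F$ follows that twist region.
\item If $F$ does not follow the twist region of $c$, then no two disks turning around $c$ share an arc.
\end{enumerate}
\end{lemma}

\begin{proof}
First, the boundary of a short disk $\Delta$ encloses no other curve. By Lemma~\ref{normal}, such a curve would contain a $BB$ arc lying between an arc of $\Delta$ and the parallel crossing arc. At one end of this arc it would go on to cross a marked meridian that $\Delta$ already crosses. So $\Delta$ is parallel to the bigon or crossing arc it encloses, through a region that misses the rest of $F$.

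For (1), the bigons of the twist region form a band $\gamma\times[1,j]$, with the crossing arcs at the integer levels. The union of this band and the annuli $A_e$ of its edges has a thin neighborhood $Q\times[1-\epsilon,j+\epsilon]$ in $X$. Here $Q$ is a pair of pants, two of whose boundary curves are meridians joined by $\gamma$. Move $\Delta$ close to its bigon. We may then assume that for a small interval $J$ in the middle of that bigon, $F$ meets $Q\times J$ in $\gamma'\times J$, where $\gamma'$ is a nearby parallel copy of $\gamma$.

Stretch $J$ until it contains $[1,j]$, by an isotopy of $X$ supported in a slightly larger neighborhood. Near the band, $F$ is now a single parallel copy of the band. This copy crosses each marked meridian of the twist region once, and satisfies (F1)--(F3). The other twist regions are not affected. Since $F$ had least complexity, it already followed this twist region.

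For (2), two such disks form a rectangle parallel to $\gamma_c$ that crosses three of the four faces at $c$. Push it across $\gamma_c$, so that it crosses only the fourth. At each end of $\gamma_c$, the old and new boundary paths together form a small circle about the endpoint, and each crosses the marked meridian once. The move removes four $B$-points, creates no $S$-points and affects no followed twist region. This contradicts minimality.
\end{proof}

In each followed twist region, choose one arc as in (F3) for each $i$. Call these arcs and their endpoints \textit{frozen}, and call all other arcs and $B$-points \textit{free}. By (F2), frozen arcs at consecutive crossings lie in different side faces. So there are two possible patterns of frozen arcs, and exactly two $B$-points on the edges of the bigons are free.

A \textit{strip} is a maximal sequence of one or more $BB$ arcs in which consecutive arcs are the two arcs of a $BBBB$ disk. A strip cannot close up, since $F$ is connected and is not an annulus or M\"obius band. So each of its two ends lies on a large disk.

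\begin{lemma}\label{strips}
A strip contains at most four free arcs.
\end{lemma}

\begin{proof}
The disks in a strip are all long or all short. Suppose they are long, and that one of them lies between two others. It passes through crossings $c_a$ and $c_b$ of a twist region, with $b\ge a+2$. Changing spheres rotates both side faces by one step in the same sense, and hence in opposite directions along the twist region. So one neighbor passes through $c_{a+1}$ and through the crossing that comes after $c_b$ on a side face. By (D2) and (D3) that crossing is $c_{b+1}$. Similarly the other neighbor passes through $c_{a-1}$ and $c_{b-1}$. The two neighbors lie in the same ball. If $b>a+2$ their boundaries intersect, and if $b=a+2$ they cross the same marked meridian. Both are impossible, so the strip has at most three arcs.

Now suppose the disks are short. All the arcs are then parallel to crossing arcs of one twist region.

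Suppose $F$ follows this twist region. An arc of the strip in a side face has an end on the edge of a bigon, so at most two such arcs are free. By (F1), any other arc of the strip belongs to a disk turning around an end crossing, whose second arc is one of these free arcs. Each of these free arcs lies on at most one turning disk, since a turning disk on its other side would meet a bigon. This gives at most four free arcs.

Suppose the twist region is not followed and the strip contains a straight disk. By Lemma~\ref{short}(1) the twist region has two crossings, and hence four marked meridians. The straight disk crosses two of these, and every other disk of the strip crosses at least one. So there are at most three disks and four arcs.

In the remaining case the twist region is not followed and all the disks are turning. By Lemma~\ref{short}(2), consecutive disks turn around different crossings, so their common arc lies in a bigon. A turning disk has at most one arc in a bigon, since bigons do not share edges. So there are at most two disks and three arcs.
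\end{proof}

\section{The number of spanning surfaces of bounded Euler characteristic}

Choose a surface of least complexity, together with its frozen arcs, in each isotopy class. Let $s(F)$ be its number of $S$-points and $v(F)$ its number of free $B$-points.

\begin{lemma}\label{weight}
$80^{s(F)}\,5^{v(F)}\le 2^{64|\chi(F)|}$.
\end{lemma}

\begin{proof}
Let $\sigma$, $b$ and $\beta$ be the numbers of letters $S$, letters $B$ and $BB$ arcs, each summed over the large disks. By Lemma~\ref{saddle}, $s(F)\le\sigma/2$, and the flat disks contain at most $\sigma$ letters $S$. So the number $h$ of $BBSS$ disks is at most $\sigma/2$.

The $SB$ arcs occur $b-2\beta$ times on large disks and $2h$ times on flat disks, so there are $b/2-\beta+h$ of them. There are $\beta/2$ strips, so by Lemma~\ref{strips} there are at most $2\beta$ free $BB$ arcs. Hence
\[
v(F)\le \frac b2+3\beta+\frac\sigma2,
\qquad\text{and so}\qquad
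80^{s(F)}\,5^{v(F)}\le 20^{\sigma}\,5^{b/2}\,125^{\beta}.
\]
The last expression is a product with one factor for each large disk. A word of length five is $BBSSS$ or $BBBBS$. Its factor is $20^3\cdot5=40000$ or $20\cdot5^2\cdot125=62500$, and both are less than $2^{16}$. A disk has at most half as many $BB$ arcs as letters $B$, so a word of length $\ell\ge6$ has factor at most $25^\ell\le2^{16(\ell-4)}$. The result follows from the formula in Lemma~\ref{words}.
\end{proof}

We now describe the data that record $F$. In each face, read the points of $F$ around the boundary, starting from a fixed corner. Label a point \textit{opening} if it is the first end of its arc to be read, and \textit{closing} otherwise. Since the arcs are disjoint, the labels determine them. The numbers of points on the sides determine the arcs in the squares, by Lemma~\ref{normal}(4). So these numbers and the labels determine the curves on $\partial P_\pm$. A system of disjoint disks in a ball is determined by its boundary, so they determine $F$ up to isotopy.

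No arc has both ends on one side. Hence on each side the closing points precede the opening points, and a side with $r$ points has at most $r+1$ labelings. This gives two counts.
\begin{itemize}
\item A crossing arc with $r$ points is a side of four faces, and allows at most $(r+1)^4$ choices.
\item An edge with $m_e=m$ allows at most $2(m+1)(m+2)$ choices, including the choice of which boundary side has $m+1$ points.
\end{itemize}
The next lemma is an inequality of Kraft type for this code.

\begin{lemma}\label{kraft}
Summing over all isotopy classes, $\sum_F 80^{-s(F)}\,5^{-v(F)}\le1$.
\end{lemma}

\begin{proof}
Assign each edge to the twist region at which it passes under. A twist region with $j$ crossings receives $2j$ edges, namely the $2j-2$ edges of its bigons and two others. The sum is at most the product, over the twist regions, of the total weight of the choices made at their crossing arcs and edges. We show that each factor is less than one.

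Put $t_r=(r+1)^480^{-r}$. Then $t_0=1$ and $\sum_{r\ge1}t_r<0.214$. The total weight of the choices at an edge with no frozen points is at most
\[
H=\sum_{m\ge0}2(m+1)(m+2)\,5^{-2m-1}=\frac45\Bigl(\frac{25}{24}\Bigr)^3,
\]
and $H^2<0.818$.

By Lemma~\ref{normal}(3), the choices in which the twist region is not followed have total weight at most $H^{2j}\sum_{r\ge0} t_r^{\,j}$. For $j\le2$ these are all the choices, and the weight is less than $0.818\cdot1.214<1$. For $j\ge3$ their weight is less than $0.818^3(1+0.214^3)<0.56$.

If the twist region is followed, we choose one of two patterns of frozen arcs, the labels of the two free points on the edges of its bigons, and the data for the two other edges. The total weight is at most $2\,(2/5)^2H^2<0.27$. Since $0.56+0.27<1$, the lemma follows.
\end{proof}

\begin{theorem}\label{upper}
Let $L$ be a prime non-split alternating link with crossing number $n>0$, other than a $(2,q)$-torus link. For every $k\ge1$, the number of isotopy classes of essential spanning surfaces for $L$ with $\chi\ge-k$ is at most
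\[
\min\bigl\{\,2^{64k},\ (7+7k/n)^{11n}\,\bigr\}.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{weight} and \ref{kraft} give $\sum_F2^{-64|\chi(F)|}\le1$, and the first bound follows.

For the second, let $M=\sum_e m_e$. Frozen points occur only on edges with $m_e=0$, so $2M\le v(F)$. By Lemma~\ref{weight}, $25^{s(F)+M}\le2^{64k}$, and therefore $s(F)+M\le14k$. We count all data satisfying this inequality, without regard to twist regions. For any $0<z<1$, their number is at most
\[
z^{-14k}\Bigl(\sum_{r\ge0}(r+1)^4z^r\Bigr)^{n}\Bigl(\sum_{m\ge0}2(m+1)(m+2)z^m\Bigr)^{2n}.
\]
The first series is at most $24(1-z)^{-5}$ and the second equals $4(1-z)^{-3}$. Take $z=k/(k+n)$, so that $z^{-14k}\le \exp(14n)$. Since $384\exp(14)<7^{11}$, the expression is at most $7^{11n}(1+k/n)^{11n}$.
\end{proof}

\begin{remark}\label{knots}
A torus knot is fibered, so it has just one incompressible Seifert surface. Thus every prime alternating knot has at most $2^{128g-64}$ incompressible Seifert surfaces of genus at most $g$, for $g\ge1$. For $n\ge4$ this is never larger than $(4n)^{64g^2-48g}$.
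\end{remark}

\begin{remark}
Both hypotheses on the knot are needed for a bound in terms of the genus. A connected sum of two non-fibered knots has infinitely many minimal genus Seifert surfaces \cite{Eisner}. For each $g\ge2$, there are hyperbolic knots of genus $g$ with arbitrarily many \cite{Tsutsumi}.
\end{remark}

\section{Pretzel knots with many Seifert surfaces}

For odd $m\ge3$, let $K_m$ be the pretzel knot $P(5,\dots,5)$ with $m$ columns. It is prime and alternating, with $5m$ crossings. Call a sequence $a=(a_1,\dots,a_m)$ of integers \textit{admissible} if
\[
\sum_i a_i=0\qquad\text{and}\qquad a_ia_{i+1}\ge0\quad\text{for all $i$ modulo $m$.}
\]
The standard Seifert surface of $K_m$ consists of a top disk and a bottom disk, joined by $m$ vertical bands with five half twists each. Between the $i$th and $(i+1)$st of these, insert $|a_i|$ bands with one half twist each, having the sign of $a_i$. The result is an orientable surface $F_a$, whose genus $g$ satisfies
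\begin{equation}\label{genus}
2g+1=m+\sum_i|a_i|.
\end{equation}
Surfaces of this kind were used by Parris \cite{Parris} to obtain incompressible Seifert surfaces of arbitrarily large genus. To count them we need to tell them apart, so we give full proofs.

Let $A$ be the horizontal circle through the centers of all the bands. The inserted bands twist the two strands between consecutive columns about $A$. Since $\sum a_i=0$, this twisting can be undone by rotating each column about $A$ through a multiple of $\pi$. Each column is invariant under such a rotation. So this isotopy takes $\partial F_a$ to $K_m$, and we use it to regard $F_a$ as a Seifert surface for $K_m$.

Let $\xi_i$ be a round horizontal circle around the $i$th column, meeting $A$ in two points. It is disjoint from $F_a$. The isotopy fixes $A$ pointwise and returns each $\xi_i$ to itself. Let $Y$ be the knot exterior cut along $F_a$, and let $F^+,F^-\subset\partial Y$ be the two copies of $F_a$.

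\begin{lemma}\label{fold}
If $a$ is admissible, then $\pi_1(F^\pm)\to\pi_1(Y)$ is injective, and no $\xi_i$ is freely homotopic in $Y$ into $F^\pm$. In particular $F_a$ is incompressible.
\end{lemma}

\begin{proof}
We use Stallings folds \cite{Stallings}. Number all the bands cyclically from left to right, and let $p_l\in\{5,1,-1\}$ be the twisting of band $l$. By admissibility, none of the patterns $(-1,1)$ and $(-1,5,1)$, or their reverses, occurs in this sequence.

The manifold $Y$ retracts to a graph $\Theta$ with a front vertex, a back vertex, and an edge $\rho_l$ from front to back through the gap between bands $l$ and $l+1$. The circle around band $l$ is $\rho_{l-1}\bar\rho_l$, where a bar denotes reversal. The surface retracts to a graph with two vertices and one edge $b_l$ along each band. Let $F^+$ be the side that faces the front on the top disk, and hence the back on the bottom disk. With a suitable convention for the sign of twisting, the inclusion of $F^+$ is given by
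\[
b_l\longmapsto
\begin{cases}
\rho_{l-1} & \text{if } p_l=1,\\
\rho_l & \text{if } p_l=-1,\\
\rho_{l-1}\bar\rho_l\rho_{l-1}\bar\rho_l\rho_{l-1} & \text{if } p_l=5.
\end{cases}
\]
Each path begins and ends with the same letter. Two paths begin with the same letter only when $(p_l,p_{l+1})=(-1,5)$. In each such case slide both ends of $b_{l+1}$ over $b_l$, replacing it by $b_l\bar b_{l+1}b_l$. The new edge maps to $\rho_{l+1}\bar\rho_l\rho_{l+1}$.

This path shares its first letter with another only if $p_{l+2}>0$, and then $p_{l+2}=5$ by admissibility. In that case subdivide the two paths, and fold together their first edges and their last edges. The remaining parts read $\bar\rho_l$ and $\bar\rho_{l+2}\rho_{l+1}\bar\rho_{l+2}$, so no further fold is possible. The slides and folds are homotopy equivalences, and the resulting map to $\Theta$ is an immersion. It is therefore injective on $\pi_1$.

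Suppose $p_l=5$. If $\rho_{l-1}\bar\rho_l$ were conjugate into the image, it would lift to a cycle of length two in the immersed graph. Every such cycle consists of the edges of two bands with twisting $\pm1$. The labels force $p_{l-1}=-1$ and $p_{l+1}=1$, which is excluded.

The argument for $F^-$ is the same, with left and right exchanged and front and back exchanged.
\end{proof}

\begin{lemma}\label{distinct}
Distinct admissible sequences give non-isotopic Seifert surfaces for $K_m$.
\end{lemma}

\begin{proof}
Orient the knot so that both strands run from left to right between the columns. The rotations about $A$ preserve this orientation. Let $\delta_i$ be the arc of $A$ between $\xi_i$ and $\xi_{i+1}$. It crosses each inserted band once, with a sign determined by the twisting of the band. So its algebraic intersection number with $F_a$ is $\varepsilon a_i$, where the sign $\varepsilon$ is independent of $i$ and $a$.

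Each $\xi_i$ has linking number zero with $K_m$. Fix a lift of the graph $\xi_1\cup\delta_1\cup\dots\cup\delta_{m-1}\cup\xi_m$ to the infinite cyclic cover of the exterior. The lifts of $F_a$ cut the cover into copies $Y_h$ of $Y$, $h\in\mathbb Z$, numbered in the positive normal direction. If the lift $\tilde\xi_i$ lies in $Y_{h_i}$, then $h_{i+1}-h_i=\varepsilon a_i$ for $1\le i<m$.

The curve $\tilde\xi_i$ is not freely homotopic into any other $Y_h$. Otherwise it would fix two vertices of the Bass--Serre tree of this decomposition, and hence the path between them. It would then be homotopic in $Y_{h_i}$ into $F^+$ or $F^-$, contrary to Lemma~\ref{fold}. So an isotopy of $F_a$ can change the numbers $h_i$ only by a common constant. The isotopy class therefore determines $a_1,\dots,a_{m-1}$, and hence $a$.
\end{proof}

\begin{theorem}\label{range}
For all $n\ge35$ and $g\ge4$,
\[
(2+g/n)^{\min(n,g)/44}\ \le\ N(n,g)\ \le\ (2+g/n)^{128\min(n,g)}.
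\]
\end{theorem}

\begin{proof}
If $g\le n$, the upper bound follows from Remark~\ref{knots}. If $g\ge n$, use the second bound of Theorem~\ref{upper}, which increases with $n$. It gives $N(n,g)\le(7+14g/n)^{11n}\le(2+g/n)^{33n}$.

For the lower bound, let $r$ be the smaller of $\lfloor(n-25)/10\rfloor$ and $\lfloor(g-2)/2\rfloor$. Then $r\ge\min(n,g)/44$. Put $m=2r+5$, so that $K_m$ has at most $n$ crossings. Consider the sequences $(a',0,-a'',0,0)$, where each of $a'$ and $a''$ consists of $r+1$ non-negative integers with sum $g-r-2$. They are admissible, and by \eqref{genus} they give surfaces of genus $g$. By Lemmas~\ref{fold} and \ref{distinct},
\[
N(n,g)\ge\binom{g-2}{r}^2\ge\Bigl(\frac{g-2}{r}\Bigr)^{2r}.
\]
The ratio $(g-2)/r$ is at least $2$ and at least $5g/n$. So its square is at least $\max(4,10g/n)\ge2+g/n$.
\end{proof}

\begin{theorem}\label{base}
For every $g\ge1$, some prime alternating knot with at most $10g+5$ crossings has at least $4.86^g/(100g^2)$ isotopy classes of incompressible Seifert surfaces of genus $g$.
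\end{theorem}

\begin{proof}
Define the \textit{size} of an integer sequence to be its length plus the sum of the absolute values of its entries. Let $w_g$ be the number of sequences of size $g$ that end in $0$ and have no consecutive entries of opposite sign, and put $w_0=1$. Such a sequence splits uniquely into blocks, each consisting of a possibly empty run of non-zero entries of one sign, followed by $0$. Non-empty runs of a given sign have generating function $x^2/(1-x-x^2)$. Hence
\[
\sum_{g\ge0}w_gx^g=\Bigl(1-x-\frac{2x^3}{1-x-x^2}\Bigr)^{-1}=\frac{1-x-x^2}{1-2x-x^3}.
\]
So $w_0=w_1=w_2=1$ and $w_g=2w_{g-1}+w_{g-3}$ for $g\ge3$. By induction $w_g\ge\lambda^{g-2}$, where $\lambda=2.2055\ldots$ is the real root of $\lambda^3=2\lambda^2+1$.

Sort these $w_g$ sequences by their sum and by the parity of their length. There are at most $4g$ classes, so at least $w_g^2/(4g)$ ordered pairs $(a',a'')$ lie in a common class. Each such pair gives an admissible sequence $(a',-a'',0)$ of odd length and of size $2g+1$. Distinct pairs give distinct sequences, since $a'$ is the initial segment of size $g$. By \eqref{genus} the corresponding surfaces have genus $g$.

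The length $m$ takes one of the $g$ values $3,5,\dots,2g+1$. So at least $\lambda^{2g-4}/(4g^2)$ of these surfaces span the same knot $K_m$. They are incompressible and pairwise non-isotopic by Lemmas~\ref{fold} and \ref{distinct}. Finally, $\lambda^2>4.86$ and $4\lambda^4<100$.
\end{proof}

\begin{remark}
The exponential growth rate in $g$ of $\max_nN(n,g)$ lies between $\lambda^2=4.864\ldots$ and $2^{128}$. Its exact value remains open, and we expect it to be much closer to the lower number. The examples in Theorem~\ref{base} rely on surfaces that are not of minimal genus, so they do not rule out the bound $2^{2g-1}$ for minimal genus Seifert surfaces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Banks} J. E. Banks, \textit{Knots with many minimal genus Seifert surfaces}, arXiv:1308.3218.

\bibitem{Eisner} J. R. Eisner, \textit{Knots with infinitely many minimal spanning surfaces}, Trans. Amer. Math. Soc. 229 (1977), 329--349.

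\bibitem{FG} D. Futer and F. Gu\'eritaud, \textit{Angled decompositions of arborescent link complements}, Proc. London Math. Soc. 98 (2009), 325--364.

\bibitem{HTT} J. Hass, A. Thompson and A. Tsvietkova, \textit{Alternating links have at most polynomially many Seifert surfaces of fixed genus}, arXiv:1809.10996.

\bibitem{KL} E. Kalfagianni and C. R. S. Lee, \textit{Crosscap numbers and the Jones polynomial}, Adv. Math. 286 (2016), 308--337.

\bibitem{Lackenby} M. Lackenby, \textit{The volume of hyperbolic alternating link complements}, with an appendix by I. Agol and D. Thurston, Proc. London Math. Soc. 88 (2004), 204--224.

\bibitem{LT} M. Lackenby and A. Tsvietkova, \textit{Polynomially many surfaces of fixed Euler characteristic in a hyperbolic 3-manifold}, arXiv:2603.03716.

\bibitem{Menasco83} W. Menasco, \textit{Polyhedra representation of link complements}, Contemp. Math. 20 (1983), 305--325.

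\bibitem{Menasco84} W. Menasco, \textit{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{MT} W. Menasco and M. Thistlethwaite, \textit{Surfaces with boundary in alternating knot exteriors}, J. Reine Angew. Math. 426 (1992), 47--65.

\bibitem{Parris} R. Parris, \textit{Pretzel knots}, Ph.D. thesis, Princeton University, 1978.

\bibitem{PT} J. S. Purcell and A. Tsvietkova, \textit{Polynomial bounds for surfaces in cusped 3-manifolds}, arXiv:2311.08567.

\bibitem{Roberts} L. Roberts, \textit{On non-isotopic spanning surfaces for a class of arborescent knots}, arXiv:1308.2899.

\bibitem{Stallings} J. R. Stallings, \textit{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem{Tsutsumi} Y. Tsutsumi, \textit{Hyperbolic knots with a large number of disjoint minimal genus Seifert surfaces}, Tokyo J. Math. 31 (2008), 253--258.

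\end{thebibliography}

\end{document}
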